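\documentclass[10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\slope}{slope}
\DeclareMathOperator{\spec}{spec}
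\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Singular Hermitian--Einstein monopoles on three-manifolds\\ with a shear-free flow, and their degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Unitary Hermitian--Einstein monopoles with Dirac singularities are shown to correspond to polystable holomorphic bundles on every closed three-manifold with a shear-free flow. The flow need not have closed orbits or preserve a transverse metric. We then prove that the correspondence is a homeomorphism, and that it remains one when the monopoles are allowed to become reducible or to bubble, and when the singular points move and collide. For a flat circle bundle over a Riemann surface, with any holonomy, the result is expressed in terms of bundles with a meromorphic automorphism.
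\end{abstract}

\section{Introduction}

Singular monopoles enter the geometric Langlands program through an observation of Kapustin and Witten \cite{KW}: scattering past a Dirac singularity performs a Hecke modification. Charbonneau and Hurtubise \cite{CH} turned this into a classification. On the product of a circle and a Riemann surface, they found a bijection between singular Hermitian--Einstein monopoles and polystable bundles with a meromorphic automorphism. Their theorem raises two questions. On which three-manifolds does such a classification hold? And does it identify the two moduli spaces as topological spaces, together with their degenerations? This paper answers both for the group $\U(n)$.

Let $Y$ be a closed, connected, oriented Riemannian three-manifold. Let $\xi$ be a unit vector field, $\eta$ the dual one-form, and $\kappa=\iota_\xi d\eta$. The field $\xi$ is \emph{shear-free} if its flow preserves the conformal structure of $TY/\R\xi$. Its orbits are geodesics exactly when $\kappa=0$. For shear-free $\xi$ we study the equation
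\begin{equation}\label{eq:HE}
F_\nabla-iC\,{*\eta}=*(\nabla\phi-\kappa\,\phi),\qquad C\in\R,
\end{equation}
for a unitary connection $\nabla$ and a skew-Hermitian Higgs field $\phi$. When $\kappa=0$ and $C=0$ this is the Bogomolny equation, and on $S^1\times\Sigma$ it is the equation of \cite{CH}. Scattering along $\xi$ is holomorphic for all local solutions of the Bogomolny equation if and only if $\xi$ is shear-free and geodesic (Remark \ref{rem:sharp}). The term $\kappa\phi$ lets us treat the non-geodesic flows as well. Thus every oriented transversely holomorphic foliation by curves of a closed three-manifold \cite{Br,Gh} is allowed, with any compatible metric.

The theorem of \cite{CH} has been extended several times. Smith \cite{Sm} treated other gauge groups on $S^1\times\Sigma$. Biswas and Hurtubise \cite{BH} proved injectivity on quasi-regular Sasakian manifolds. Yoshino \cite{Yo} proved existence when $\xi$ is a Killing field tangent to a fibration over an orbifold surface. Mochizuki \cite{Mo} established the correspondence on flat three-tori, where it had been formulated by Kontsevich and Soibelman. In all of these cases $\xi$ is Killing. Without singularities, Baraglia and Hekmati \cite{BaH} treated taut Riemannian foliations; see also \cite{GKO}. On the topological side, the closest result is due to Norbury \cite{No}. He obtained a homeomorphism for a boundary value problem on the product of an interval and a surface, where no stability condition appears, and showed that the scattering map there extends continuously to bubbled monopoles.

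We call a solution of \eqref{eq:HE} with finitely many singularities, all of Dirac type, an \emph{HE-monopole}. Scattering along $\xi$ gives it the structure of a holomorphic bundle with meromorphic singularities. Write $\HH$ for this assignment. The definitions, including that of the degree, are in Sections 2 and 3.

\begin{theorem}\label{thm:A}
Let $\xi$ be shear-free. Fix distinct points $p_1,\dots,p_N\in Y$ and weights $\vec k_1,\dots,\vec k_N\in\Z^n$. Then $\HH$ is a bijection between the isomorphism classes of
\begin{itemize}
\item $\U(n)$ HE-monopoles with a singularity of weight $\vec k_j$ at each $p_j$, and
\item polystable holomorphic bundles of rank $n$ on $Y\setminus\{p_1,\dots,p_N\}$ with a meromorphic singularity of weight $\vec k_j$ at each $p_j$.
\end{itemize}
Irreducible monopoles correspond to stable bundles, and $C=-2\pi\slope(E)/\Vol(Y)$.
\end{theorem}

The new cases with $\kappa=0$ include the irregular Sasakian three-spheres. They also include the mapping torus of any M\"obius transformation, with a metric $dt^2+g_t$ in which the $g_t$ are conformal. For a loxodromic or parabolic transformation this flow preserves no transverse metric. The strong stable foliations of hyperbolic torus bundles, which are not taut, are covered by allowing $\kappa\ne0$.

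A semistable bundle $E$ has a polystable Jordan--H\"older graded bundle $\gr E$. Let $\Mon(E)$ be the monopole corresponding to $\gr E$, and call two semistable bundles \emph{S-equivalent} if their graded bundles are isomorphic. The \emph{charge} of a bundle or monopole is $\sum_{j,a}|k_{ja}|$. Convergence \emph{away from} a finite set $Z$ means smooth convergence on compact subsets of $Y\setminus Z$, up to isomorphism (Definition \ref{def:conv}).

\begin{theorem}\label{thm:B}
Let $E_\nu$ be semistable bundles of bounded charge that converge away from $Z$ to a semistable bundle $E$. Then $\Mon(E_\nu)$ converges away from $Z$ to $\Mon(E)$.

Consequently, for all $n$ and $m$, the map $\HH$ is a homeomorphism from the moduli space of $\U(n)$ HE-monopoles of charge at most $m$ onto the space of S-equivalence classes of semistable bundles of rank $n$ and charge at most $m$.
\end{theorem}

Neither the singular points nor their weights are fixed here. The theorem therefore identifies monopole bubbling with the degeneration of Hecke modifications, as in the picture of \cite{KW}, and it also covers collisions of singular points. To our knowledge it is new even for $S^1\times\Sigma$.

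The proof of Theorem \ref{thm:A} adapts the methods of Uhlenbeck--Yau \cite{UY} and Simpson \cite{Si}. The degree is defined using a weight in the manner of Gauduchon \cite{Ga}, as in the non-K\"ahler theory \cite{Bu,LY}. The main new ingredient for Theorem \ref{thm:B} is Proposition \ref{prop:compact}. It bounds the Higgs field in terms of the charge and of the holomorphic structure away from the singularities, with no stability assumption on the limit.

Sections 2 to 4 prove Theorem \ref{thm:A}, and Section 5 proves Theorem \ref{thm:B}. Section 6 specialises to products and flat circle bundles. There we give a closed formula for the degree when the holonomy is infinite, a case raised at the end of \cite{CH}.

\section{Definitions}

\subsection{The HE--Bogomolny equation of a shear-free flow}

Since $\xi$ is shear-free, $Y$ has oriented local coordinates $(t,z)\in\R\times\C$ in which
\[
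\xi=\partial_t,\qquad \eta=dt+\omega\,dz+\bar\omega\,d\bar z,\qquad g=\eta^2+\alpha|dz|^2 .
\]
The functions $\omega$ and $\alpha$ may depend on $t$. The coordinates are \emph{centred} at $p$ if $p=(0,0)$, $\omega(p)=0$ and $\alpha(p)=1$; an affine change achieves this. We then put $R=(t^2+|z|^2)^{1/2}$. Set
\[
W=\partial_z-\omega\partial_t,\qquad X_1=\xi,\qquad X_2=2\alpha^{-1/2}W=\xi'-i\xi'' ,
\]
so that $(\xi,\xi',\xi'')$ is an oriented orthonormal frame. The letter $c$ denotes constants that may change from line to line, and $\Delta=\dv\operatorname{grad}$.

A \emph{holomorphic bundle} on an open subset of $Y$ is a complex vector bundle with a flat partial connection $\dbar$ along $\langle\bar X_1,\bar X_2\rangle=\langle\partial_t,\partial_{\bar z}\rangle$. (These are the mini-holomorphic bundles of \cite{MY,Mo}.) It has local frames killed by $\dbar$, related by holomorphic functions of $z$ alone. Subbundles and maps are holomorphic unless we say otherwise.

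Given $(\nabla,\phi)$, the curvature of $\nabla-i\phi\eta$ evaluated on $(\xi,\bar X_2)$ is
\begin{equation}\label{eq:int}
F_\nabla(\xi,\bar X_2)+i\nabla_{\bar X_2}\phi-i\kappa(\bar X_2)\phi
=\bigl(F_\nabla-*(\nabla\phi-\kappa\phi)\bigr)(\xi,\bar X_2).
\end{equation}
So \eqref{eq:HE} says that $\dbar=(\nabla_\xi-i\phi,\nabla_{\bar X_2})$ is a holomorphic structure, and that
\[
K:=2i\bigl(F_\nabla(\xi',\xi'')-\nabla_\xi\phi\bigr)=\lambda,\qquad\text{where }\lambda=-2C .
\]

\begin{remark}\label{rem:sharp}
For an arbitrary unit field $\xi$, the distribution $\langle\xi,\xi'+i\xi''\rangle$ is involutive exactly when $\xi$ is shear-free. The trivial connection with a nonzero constant Higgs field solves the Bogomolny equation, and by \eqref{eq:int} it defines a holomorphic structure only if $\kappa=0$.
\end{remark}

Conversely, a Hermitian metric $h$ on a holomorphic bundle determines a unique pair $(\nabla,\phi)$ inducing $\dbar$. In a holomorphic frame, with $\nabla=d+A$,
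\[
A(\bar X_2)=0,\qquad A(X_2)=h^{-1}X_2h,\qquad A(\xi)=i\phi=\tfrac12h^{-1}\xi h .
\]
Put $\tau_1=-i\,d\eta(\xi',\xi'')$ and $\tau_2=\frac12\bar X_2\log\alpha$. Since $\frac2\alpha[\bar W,W]=-\tau_1\xi$, we find
\begin{equation}\label{eq:K}
K(h)=-\sum_j(\bar X_j+\tau_j)(h^{-1}X_jh).
\end{equation}
Equivalently,
\begin{equation}\label{eq:Lh}
Lh=-hK(h)+\sum_j(X_jh)^*h^{-1}X_jh,\qquad
L:=\sum_j(\bar X_j+\tau_j)X_j=\xi^2+\frac2\alpha(\bar WW+W\bar W).
\end{equation}
The scalar operator $L$ is real and globally defined. It has the same principal part as $\Delta$, it kills constants, and it equals $\Delta$ if $\xi$ is Killing. We call $h$ an \emph{HE metric} if $K(h)$ is a constant $\lambda$.

Let $S$ be a subbundle with orthogonal projection $\pi$. Evaluate \eqref{eq:Lh} at a point, in a frame adapted to $S$ for which $h=1$ at that point. The Higgs field of $h|_S$ is $\pi\phi\pi$, and
\begin{equation}\label{eq:CW}
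K(h|_S)\le\pi K(h)\pi,\qquad \tr K(h|_S)=\tr(\pi K(h))-|\dbar\pi|^2 .
\end{equation}
Here $|\dbar\pi|^2=\sum_j|\dbar_{\bar X_j}\pi|^2$. Dually, a lower bound on $K$ and a bound on $|\phi|$ pass to quotient metrics. The same computation gives $L|\sigma|^2\ge-\langle K\sigma,\sigma\rangle+|d|\sigma|^2|^2/|\sigma|^2$ for a holomorphic section $\sigma$, wherever $\sigma\neq0$. Hence for $\eps>0$
\begin{equation}\label{eq:section}
L\log(\eps+|\sigma|^2)\ge-\max(0,\max\spec K(h)).
\end{equation}

\subsection{Estimates for metrics}

Let $h=h_0e^s$ be two metrics on one holomorphic bundle, and write $K=K(h)$ and $K_0=K(h_0)$. Indices $a,b$ refer to an $h_0$-unitary eigenbasis of $s$ at a point, with eigenvalues $s_a$. Put $\Theta(x)=(e^x-1)/x$, and write $\psi[x,y]=(\psi(x)-\psi(y))/(x-y)$, extended by continuity. The following is the analogue of the identities in \cite{UY,Si}.

\begin{lemma}\label{lem:identity}
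Let $\beta_j=h^{-1}X_jh-h_0^{-1}X_jh_0$. Then
\begin{equation}\label{eq:beta}
(\beta_j)_{ba}=\Theta(s_a-s_b)\,\overline{(\dbar_{\bar X_j}s)_{ab}} .
\end{equation}
For every smooth $\Psi\colon\R\to\R$,
\begin{equation}\label{eq:main}
L\tr\Psi(s)=\tr\bigl(\Psi'(s)(K_0-K)\bigr)+\sum_{a,b}\Psi'[s_a,s_b]\,\Theta(s_a-s_b)\,|(\dbar s)_{ab}|^2 .
\end{equation}
If $u$ is $\log\tr e^s$, or the largest eigenvalue of $s$, then weakly
\begin{equation}\label{eq:top}
Lu\ge\min\spec K_0-\max\spec K .
\end{equation}
\end{lemma}

\begin{proof}
The derivation $\partial_j=X_j+[h_0^{-1}X_jh_0,\cdot\,]$ satisfies $\partial_js=(\dbar_{\bar X_j}s)^*$ and $\beta_j=e^{-s}\partial_je^s$. For $D=\partial_j$ or $\dbar_{\bar X_j}$, and smooth $\psi$, we have $(D\psi(s))_{ab}=\psi[s_a,s_b](Ds)_{ab}$. This gives \eqref{eq:beta}, and also $X_j\tr\Psi(s)=\tr(\Psi'(s)\beta_j)$. Applying $\bar X_j+\tau_j$, summing, and using \eqref{eq:K} gives \eqref{eq:main}.

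Take $\Psi(x)=e^{qx}$ with $q>0$. By Cauchy--Schwarz, the terms with $a=b$ add up to at least $|d\tr e^{qs}|^2/\tr e^{qs}$. So \eqref{eq:top} holds for $u=q^{-1}\log\tr e^{qs}$. Now set $q=1$, or let $q\to\infty$.
\end{proof}

\begin{lemma}\label{lem:mean}
Let $h$ be a smooth positive Hermitian matrix function, with $h$ and $h^{-1}$ bounded.
\begin{itemize}
\item[(a)] If $\Delta(h^{\pm1})\ge0$ on $\R^3$, then $h$ is constant.
\item[(b)] If $\Delta(h^{\pm1})\ge-c$ on a punctured ball about $0\in\R^4$, then $h$ has a limit at $0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The averages of a bounded subharmonic function over large balls tend to its supremum. Apply this to $v^*hv$ for each vector $v$. The averages of $h$ tend to a matrix $H$ with $h\le H$ everywhere, so the averages of $|h-H|$ tend to $0$. The averages of $h^{-1}$ then tend to $H^{-1}$, and therefore $h^{-1}\le H^{-1}$. Thus $h=H$.

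(b) After a multiple of the squared radius is added, $v^*h^{\pm1}v$ extends subharmonically across $0$. Its averages over small balls therefore tend to its upper limit at $0$. As in (a), there is a matrix $H$ such that every limit point $H'$ of $h$ at $0$ satisfies $H'\le H$ and $H'^{-1}\le H^{-1}$.
\end{proof}

\begin{lemma}\label{lem:interior}
In a chart, bounds on the matrices $h$, $h^{-1}$ and $K(h)$ give interior $C^{1,\gamma}$ bounds on $h$, for each $\gamma<1$. These are uniform when $\omega$ and $\alpha^{\pm1}$ are bounded in $C^\infty$. If $K(h)=\lambda-\eps\log(h_0^{-1}h)$ with $\lambda,\eps$ bounded and $h_0$ fixed, then all derivatives of $h$ are bounded in the interior.
\end{lemma}

\begin{proof}
We use the rescaling argument of \cite{Do}. Suppose there is no interior gradient bound in some ball. Dilate about points maximising the product of $|dh|$ and the distance to the boundary. This gives solutions on larger and larger balls with $|dh|\le2$, $|dh(0)|=1$ and $K\to0$. By \eqref{eq:Lh} they are bounded in $W^{2,p}_\loc$ for all $p<\infty$. A subsequence converges in $C^1_\loc$ to a nonconstant solution of $K=0$ on $\R^3$, for a geometry that is Euclidean after a linear change of coordinates. Equation \eqref{eq:Lh} for this solution and its dual contradicts Lemma \ref{lem:mean}(a). The other bounds follow from \eqref{eq:Lh} by $L^p$ and Schauder estimates.
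\end{proof}

The operator $L$ has index zero and its kernel consists of the constants. The kernel of $L^*$ is thus spanned by one function. No strictly positive function has the form $Lu$, so this generator does not change sign, and by the strong maximum principle it has no zero. We obtain a unique smooth positive measure $d\mu$ of total mass $\Vol(Y)$ with
\[
\int_YLu\,d\mu=0\qquad\text{for all }u\in C^\infty(Y).
\]
If $\xi$ is Killing, $d\mu$ is the Riemannian measure.

A \emph{box} at $p$ is a set $U=\{|t|\le r,\ |z|\le r\}$ in centred coordinates, small enough that $L(R^2)\ge1$ on $U$. A function has \emph{logarithmic growth} at $p$ if it is $O(|\log R|)$.

\begin{lemma}\label{lem:remove}
Let $u$ be smooth outside a finite set $P$, with logarithmic growth at $P$.
\begin{itemize}
\item[(a)] If $u$ is defined on $Y\setminus P$ and $Lu$ is bounded below by an integrable function, then $Lu$ is integrable and represents the distribution $Lu$ on $Y$. In particular $\int Lu\,d\mu=0$, and $u$ is constant if $Lu\ge0$.
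\item[(b)] If $P$ lies in the interior of a box $U$ and $Lu\ge-c$ on $U\setminus P$, with $c\ge0$, then $u\le\max_{\partial U}u+c\max_UR^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Multiply a test function by a cutoff that vanishes within distance $\delta$ of $P$, and integrate by parts. The terms with derivatives of the cutoff are $O(\delta|\log\delta|)$. The test function $1$ and Fatou's lemma give integrability, and general test functions give the distributional identity. If $Lu\ge0$, it follows that $Lu=0$ on $Y$.

(b) The function $u'=u+cR^2$ is a subsolution. Near $p'\in P$, with $R'$ the radius in coordinates centred at $p'$, we have $LR'^{-1/2}<0$. So $u'-\eps R'^{-1/2}$ is a subsolution that tends to $-\infty$ at $p'$. Letting $\eps\to0$ bounds $u'$ near $p'$ by its maximum on a small sphere. Hence $u'$ attains its supremum on $U\setminus P$, and by the strong maximum principle it attains it on $\partial U$.
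\end{proof}

\subsection{The scattering map and the Dirac model}

Let $E$ be a holomorphic bundle on a punctured neighbourhood of $p$, and let $U$ be a box at $p$. Put $U^\pm=U\setminus\{z=0,\ \pm t\le0\}$. Holomorphic frames on the top and bottom discs of $U$ extend along $\xi$ to holomorphic frames $e^\pm$ on $U^\pm$. They are related by $e^-=e^+G(z)$, where the \emph{scattering matrix} $G$ is holomorphic for $z\ne0$. The singularity is \emph{meromorphic} if $G^{\pm1}$ are meromorphic at $0$. By the elementary divisor theorem, the frames can then be chosen so that
\begin{equation}\label{eq:frames}
e^-_a=z^{k_a}e^+_a,\qquad k_1\ge\dots\ge k_n .
\end{equation}
The \emph{weight} is $\vec k=(k_1,\dots,k_n)$. The sum of its last $j$ entries is the least order at $0$ of a $j\times j$ minor of $G$.

A metric on such a bundle is \emph{moderate} if, for each sign, its matrix in the frame $e^\pm$ and the inverse matrix are bounded by a power of $1/R$ on $\{\pm t\ge0\}$. This does not depend on the choices, because the two frames are polynomially comparable on any cone $\{|t|\le c|z|\}$.

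Any subbundle $S$ has frames on the two discs that extend to frames of $E$, and in these $G$ is block triangular. So $S$ and $E/S$ are meromorphic, and moderate metrics induce moderate metrics on them. The same holds for duals and tensor products. The block diagonal part of $G$ is a limit of conjugates of $G$ by constant matrices. Comparing minors shows that
\begin{equation}\label{eq:dominate}
\text{the weight of $S\oplus E/S$ is dominated by that of $E$.}
\end{equation}
In particular $\sum_a|k_a|$ is no larger for $S\oplus E/S$ than for $E$.

Put $u^-=\log(R-t)$ and $u^+=-\log(R+t)$, so that $u^--u^+=\log|z|^2$. The metric for which the frames \eqref{eq:frames} are orthogonal, with $|e_a^\pm|^2=\exp(k_au^\pm)$, is a sum of Euclidean Dirac monopoles. Its Higgs field is $\frac{i}{2R}\diag(\vec k)$ \cite[\S2.2]{CH}. We correct it to first order. Write $f=O_*(R^\gamma)$ if the derivatives of $f$ of each order $j\ge0$ are $O(R^{\gamma-j})$.

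\begin{lemma}\label{lem:model}
There is a smooth function $v$ on $\R^3\setminus\{0\}$, homogeneous of degree one, with $L(u^\pm+v)=O_*(1)$.
\end{lemma}

\begin{proof}
Expand $L=\Delta_0+L_1+L_2$. Here $\Delta_0$ is the Euclidean Laplacian, and $L_1$ has linear second-order and constant first-order coefficients. The corresponding coefficients of $L_2$ are $O(R^2)$ and $O(R)$. As $L\log|z|^2=0$, each of the three operators kills $\log|z|^2$, and so has the same effect on $u^+$ and $u^-$. We have $\Delta_0u^\pm=0$ and $L_2u^\pm=O_*(1)$, while $L_1u^\pm$ is smooth on $\R^3\setminus\{0\}$ and homogeneous of degree $-1$.

The antipodal map takes $u^-$ to $-u^+$ and $L_1$ to $-L_1$. So $L_1u^\pm$ is even. The kernel of $\Delta_{S^2}+2$ consists of odd functions. Hence $\Delta_0v=-L_1u^\pm$ has a solution that is homogeneous of degree one.
\end{proof}

A \emph{model metric} $h_0$ is one for which, near each singular point, frames as in \eqref{eq:frames} are orthogonal with $|e_a^\pm|^2=\exp(k_a(u^\pm+v))$. It is moderate, and $K(h_0)$ is bounded.

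\section{Monopoles and stable bundles}

\subsection{From monopoles to bundles}

Following \cite{Kr,Pa,CH}, a solution of \eqref{eq:HE} has a singularity of \emph{Dirac type} and weight $\vec k$ at $p$ if there are unitary frames on $U^\pm$, with transition matrix $\diag((z/|z|)^{k_a})$, in which
\begin{equation}\label{eq:Dirac}
\phi=\frac{i}{2R}\diag(\vec k)+O(1),\qquad\nabla(R\phi)=O(1).
\end{equation}
Replacing $R$ by the geodesic distance gives the same condition. The next result is due to Mochizuki and Yoshino \cite{MY} for the Euclidean metric; see also \cite{Yo}. Our proof uses Kronheimer's lift to $\C^2$ \cite{Kr}, but lifts only the Euclidean part of the equation.

\begin{proposition}\label{prop:Dirac}
For a solution of \eqref{eq:HE} on a punctured neighbourhood of $p$, the following are equivalent:
\begin{itemize}
\item[(i)] the singularity is of Dirac type;
\item[(ii)] $|\phi|=O(1/R)$;
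\item[(iii)] the holomorphic bundle is meromorphic at $p$ and the metric is moderate.
\end{itemize}
The two notions of weight agree, and a singularity of weight zero is removable.
\end{proposition}

\begin{proof}
Clearly (i) implies (ii). Assume (ii). A nonvanishing holomorphic section $\sigma$ of $E$ or $E^*$ satisfies $|\partial_t\log|\sigma||\le c/R$. Integrating from the top or bottom of the box bounds $e^\pm$ and their dual frames by a power of $1/R$ on $\{\pm t\ge0\}$. Pairing these frames along $t=0$ shows that $G^{\pm1}$ are meromorphic. This is (iii).

Now assume (iii). Let $h$ be the metric and $h_0$ a model metric.

\emph{Step 1: lifting.} By \eqref{eq:top} and Lemma \ref{lem:remove}(b), $h$ and $h_0$ are mutually bounded. Dilate the regions $\{r/2<R<2r,\ \pm t>-R/2\}$ to unit size, and multiply $e^\pm_a$ by $r^{\pm k_a/2}$. The matrices $h^{\pm1}$ are then bounded independently of $r$, and by Lemma \ref{lem:interior} so are all their derivatives. The dilated geometry differs from the Euclidean one by $O(r)$ in every $C^j$ norm. Let $K^{\rm e}$ be the operator \eqref{eq:K} of the Euclidean geometry, and put $\RR(h)=R\,(K(h)-K^{\rm e}(h))$.

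Pull back by $(t,z)=(|w_1|^2-|w_2|^2,2w_1w_2)$, so that $R=|w|^2$. The sections
\[
\tilde e_a=(\sqrt2w_1)^{k_a}e_a^+=(\sqrt2w_2)^{-k_a}e_a^-
\]
form a holomorphic frame on a punctured ball in $\C^2$. Let $\tilde h$ and $\tilde h_0$ be the matrices of the metrics in this frame. From now on $O_*$ refers to derivatives in $w$. We have $\tilde h^{\pm1}=O_*(1)$ and $\tilde h_0=\exp(v\diag\vec k)=1+O_*(|w|^2)$. The bounds of the previous paragraph give
\begin{equation}\label{eq:error}
\RR(h)=O_*(1),\qquad\text{and}\quad \RR(h)-\RR(h_0)=O_*(|w|^\gamma)\ \text{ if }\ \tilde h-\tilde h_0=O_*(|w|^\gamma).
\end{equation}
The chain rule gives $\sum_i\partial_{\bar w_i}(\tilde h^{-1}\partial_{w_i}\tilde h)=-RK^{\rm e}(h)$. Thus, for the Euclidean Laplacian of $\C^2$,
\begin{equation}\label{eq:up}
\tfrac14\Delta\tilde h=\sum_i(\partial_{w_i}\tilde h)^*\tilde h^{-1}\partial_{w_i}\tilde h+\tilde h\bigl(\RR(h)-RK(h)\bigr).
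\end{equation}
The same identity holds for $h_0$. Both hold weakly across the origin, since the matrices are $O_*(1)$.

\emph{Step 2: $\tilde h$ is $C^{1,\gamma}$ for every $\gamma<1$.} Equation \eqref{eq:up} and its dual give $\Delta(\tilde h^{\pm1})\ge-c$. So $\tilde h$ is continuous at $0$ by Lemma \ref{lem:mean}(b). By interpolation on annuli,
\[
N(r):=\sup_{0<|w|\le r}|w|\,|d\tilde h|\longrightarrow0\qquad(r\to0).
\]
On the ball $B_r$ we have $|\Delta\tilde h|\le c(N(r)^2+r^2)|w|^{-2}$. The Newton potential of $1_{B_r}\Delta\tilde h$ therefore has gradient at most $c(N(r)^2+r^2)/|w|$. Its difference from $\tilde h$ is harmonic in $B_r$. This difference has gradient at most $c(N(r)+r^2)/r$ on $\partial B_{r/2}$, and hence on $B_{r/2}$. For $\theta\le\frac12$ we get
\[
N(\theta r)\le c\,\theta N(r)+c\,(N(r)^2+r^2).
\]
Given $\gamma<1$, choose $\theta$ with $c\theta\le\frac12\theta^\gamma$. Then $N(\theta r)\le\theta^\gamma N(r)+cr^2$ for small $r$, and so $N(r)=O(r^\gamma)$. It follows that $\Delta\tilde h\in L^p$ for all $p<\infty$, which proves the claim.

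\emph{Step 3: second derivatives.} Under $(w_1,w_2)\mapsto(e^{i\theta}w_1,e^{-i\theta}w_2)$, the matrix $\tilde h$ is conjugated by $\diag(e^{ik_a\theta})$. The holomorphic matrix
\[
\Bigl(1-\sum_iw_i\,(\tilde h^{-1}\partial_{w_i}\tilde h)(0)\Bigr)\tilde h(0)^{-1/2}
\]
transforms in the same way. So multiplying the frame $\tilde e$ by it amounts to a new choice of the frames \eqref{eq:frames}, on a smaller box. Make this choice, and redefine $h_0$ with the new frames. Now $\tilde h(0)=1$ and $d\tilde h(0)=0$.

Step 2 and interpolation on annuli give $\tilde h-1=O_*(|w|^{7/4})$. Subtract the equations \eqref{eq:up} for $h$ and $h_0$. By \eqref{eq:error} and Lemma \ref{lem:model}, $\Delta(\tilde h-\tilde h_0)=O_*(|w|^{3/2})$, which is $C^1$ across the origin. So $\tilde h-\tilde h_0$ is $C^2$, and $d^j(\tilde h-1)=O(|w|^{2-j})$ for $j\le2$.

Downstairs, let $f$ be the matrix of $h$ in the unitary frames of the Euclidean Dirac model. On $\{\pm t>-R/2\}$ we have shown that $d^j(f-1)=O(R^{1-j})$ for $j\le2$. Multiplying these frames by $f^{-1/2}$ gives $h$-unitary frames with the same transition matrix. In them, the connection form and the Higgs field differ from those of the Euclidean model by terms that are $O(1)$ and have first derivatives $O(1/R)$. This gives \eqref{eq:Dirac}, with the weight in \eqref{eq:frames}.

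If $\vec k=0$, then $h$ is a Lipschitz weak solution of \eqref{eq:Lh} near $p$, so it is smooth.
\end{proof}

From now on, a \emph{bundle} is a holomorphic bundle on the complement of a finite set $P\subset Y$, with meromorphic singularities. Points of weight zero may be added to $P$ or removed from it. Proposition \ref{prop:Dirac} says that \emph{an HE-monopole is the same thing as a bundle with a moderate HE metric}. The map $\HH$ forgets the metric.

\subsection{The stability conditions}

\begin{definition}
The \emph{degree} of a bundle $E$ is
\[
\deg E=\frac1{4\pi}\int_Y\tr K(h_0)\,d\mu ,
\]
where $h_0$ is a model metric. Its \emph{slope} is $\deg E/\rank E$. The bundle is \emph{stable} (\emph{semistable}) if every proper nonzero subbundle has smaller (no larger) slope. It is \emph{polystable} if it is a direct sum of stable bundles of one slope.
\end{definition}

If $h=h_0e^s$ is moderate, then $\tr s$ has logarithmic growth and $\tr K(h)=\tr K(h_0)-L\tr s$. By Lemma \ref{lem:remove}(a), the degree can be computed from any moderate metric for which $\tr K$ is bounded above by an integrable function. In particular it does not depend on $h_0$, it equals $\deg\det E$, and it is additive in exact sequences. If $h$ is moderate and $K(h)$ is bounded, \eqref{eq:CW} gives, for every subbundle $S$,
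\begin{equation}\label{eq:degS}
4\pi\deg S=\int_Y\bigl(\tr(\pi_SK(h))-|\dbar\pi_S|^2\bigr)\,d\mu .
\end{equation}
The constant of a moderate HE metric must be $\lambda=4\pi\slope(E)/\Vol(Y)$.

A monopole is \emph{irreducible} if no proper nonzero subbundle is preserved by $\nabla$ and $\phi$.

\begin{proposition}\label{prop:polystable}
The bundle of an HE-monopole is polystable. It is stable if and only if the monopole is irreducible.
\end{proposition}

\begin{proof}
By \eqref{eq:degS}, $\slope S\le\slope E$, with equality exactly when $\dbar\pi_S=0$. A self-adjoint endomorphism is killed by $\dbar$ if and only if it is parallel and commutes with $\phi$, as one sees by taking adjoints. So equality holds exactly when $S\oplus S^\perp$ is a splitting of the monopole. Induction on the rank finishes the proof.
\end{proof}

\section{Equivalence between stable bundles and monopoles}

Theorem \ref{thm:A} follows from Propositions \ref{prop:Dirac} and \ref{prop:polystable} and the two propositions of this section. For a polystable bundle one takes the direct sum of the metrics on its stable summands.

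\begin{proposition}\label{prop:exist}
A stable bundle has a moderate HE metric.
\end{proposition}

\begin{proof}
Let $h_0$ be a model metric, $K_0=K(h_0)$, and $\lambda=4\pi\slope(E)/\Vol(Y)$. We may assume $P\ne\emptyset$. We use the perturbed equation of \cite{UY},
\begin{equation}\label{eq:pert}
K(h_0e^s)-\lambda+\eps s=0,\qquad0<\eps\le1 .
\end{equation}
There are three steps:
\begin{itemize}
\item solve \eqref{eq:pert} on $Y\setminus P$ through Dirichlet problems, as is done in \cite{ZZZ} on Gauduchon manifolds;
\item integrate the equation across the singular points;
\item show, by Simpson's argument \cite[\S5]{Si}, that a blow-up as $\eps\to0$ contradicts stability.
\end{itemize}

\emph{Step 1.} Let $Y_\delta$ be the complement of the open $\delta$-balls about $P$. For $\theta\in[0,1]$, consider the following equation between $h_0$-self-adjoint endomorphisms:
\begin{equation}\label{eq:path}
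e^{s/2}(K(h_0e^s)-\lambda)e^{-s/2}+\eps s=(1-\theta)(K_0-\lambda),\qquad s|_{\partial Y_\delta}=0 .
\end{equation}
Formula \eqref{eq:main} with $\Psi(x)=x^2/2$ gives
\begin{equation}\label{eq:square}
\tfrac12L|s|^2=\theta\tr(s(K_0-\lambda))+\eps|s|^2+\sum_{a,b}\Theta(s_a-s_b)|(\dbar s)_{ab}|^2 .
\end{equation}
The terms with $a=b$ dominate $|d|s||^2$. So $L|s|\ge\eps|s|-\theta c_0$ where $s\ne0$, with $c_0=\sup|K_0-\lambda|$. The maximum principle gives $|s|\le\theta c_0/\eps$. Comparison with the solution of $L\psi=-c_0$, $\psi|_{\partial Y_\delta}=0$ gives $|s|\le c\,d_\partial$, where $d_\partial$ is the distance to the boundary.

Fix $\eps$ and $\delta$. We claim that $\nabla_0s$ is bounded uniformly over all solutions. Since $K$ is bounded, Lemma \ref{lem:interior} gives $|\nabla_0s|\le c/d_\partial$ after dilation. Suppose that $M=\max|\nabla_0s|\to\infty$ along a sequence. The maximum points lie within $c/M$ of the boundary. Dilate about them by $M$. The dilated solutions tend to zero uniformly on bounded sets, because $|s|\le c\,d_\partial$. Their gradients are at most $1$, so boundary $W^{2,p}$ estimates make the convergence $C^1$. This is impossible, as the gradient has norm $1$ at the centre. The claim follows, and with it a $C^{1,\gamma}$ bound.

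The second-order part of \eqref{eq:path} is $\frac{\sinh(\ad s/2)}{\ad s/2}\nabla_0^*\nabla_0s$. Its coefficient is invertible on self-adjoint endomorphisms. Inverting it and the Dirichlet Laplacian turns \eqref{eq:path} into a fixed point problem for a compact map, on the $C^{1,\gamma}$ self-adjoint sections that vanish on the boundary. At $\theta=0$ the only solution is $s=0$. It is nondegenerate: for a solution $\dot s$ of the linearised problem, the quadratic part of \eqref{eq:main} reads $\frac12L|\dot s|^2=\eps|\dot s|^2+|\dbar\dot s|^2$, so $\dot s=0$. The Leray--Schauder degree is therefore $\pm1$, and there is a solution at $\theta=1$. It is smooth and solves \eqref{eq:pert}.

Let $\delta\to0$. The bound $|s|\le c_0/\eps$ and Lemma \ref{lem:interior} give a bounded smooth solution $s_\eps$ of \eqref{eq:pert} on $Y\setminus P$.

\emph{Step 2.} Apply Lemma \ref{lem:remove}(a) to $\tr s$ and to $|s|^2$, where $s=s_\eps$. We get $\int\tr s\,d\mu=0$ and
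\begin{equation}\label{eq:integrated}
\int_Y\Bigl(\tr(s(K_0-\lambda))+\sum_{a,b}\Theta(s_a-s_b)|(\dbar s)_{ab}|^2\Bigr)d\mu\le0 .
\end{equation}
In particular $|s|^2\in W^{1,2}(Y)$, and $L|s|^2\ge-c_0(1+|s|^2)$ weakly on $Y$. The local maximum estimate \cite[Theorem 8.17]{GT} gives $\sup|s|\le c(1+\|s\|_{L^2})$, with $c$ independent of $\eps$.

If $\|s_\eps\|_{L^2}$ is bounded along some sequence $\eps\to0$, then Lemma \ref{lem:interior} gives an HE metric that is mutually bounded with $h_0$, and we are done.

\emph{Step 3.} Otherwise $\ell_\eps=\|s_\eps\|_{L^2}\to\infty$, and $y_\eps=s_\eps/\ell_\eps$ is uniformly bounded. As $\ell\to\infty$, the positive function $\ell\,\Theta(\ell x)$ increases to $1/|x|$ for $x<0$ and to $+\infty$ for $x\ge0$. Dividing \eqref{eq:integrated} by $\ell_\eps$ shows that, for fixed $\ell$ and small $\eps$, the section $y=y_\eps$ satisfies
\begin{equation}\label{eq:limit}
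\int_Y\Bigl(\tr(y(K_0-\lambda))+\sum_{a,b}\ell\,\Theta(\ell(y_a-y_b))|(\dbar y)_{ab}|^2\Bigr)d\mu\le0 .
\end{equation}
So $\dbar y_\eps$ is bounded in $L^2$, and by self-adjointness so is $\nabla_0y_\eps$. A subsequence converges weakly in $W^{1,2}_\loc(Y\setminus P)$, and boundedly almost everywhere, to a section $y$ with $\|y\|_{L^2}=1$ and $\int\tr y\,d\mu=0$. By lower semicontinuity, $y$ satisfies \eqref{eq:limit} for every $\ell$. Letting $\ell\to\infty$, we find that $(\dbar y)_{ab}=0$ when $y_a\ge y_b$, and that
\begin{equation}\label{eq:limit2}
\int_Y\Bigl(\tr(y(K_0-\lambda))+\sum_{y_a<y_b}\frac{|(\dbar y)_{ab}|^2}{y_b-y_a}\Bigr)d\mu\le0 .
\end{equation}

The real functions $\tr y^j$ are killed by $\dbar$, so they are constant. Thus $y$ has constant distinct eigenvalues $x_1<\dots<x_r$, and $r\ge2$. For $j<r$, let $\pi_j$ be the projection onto the eigenspaces of $x_1,\dots,x_j$. It is a polynomial in $y$. The entry $(\dbar\pi_j)_{ab}$ equals $(\dbar y)_{ab}/(y_a-y_b)$ if $y_a\le x_j<y_b$, and is zero otherwise. In particular $(1-\pi_j)\dbar\pi_j=0$.

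In a local holomorphic frame, let $\pi'$ be the projection onto the image of $\pi_j$ that is orthogonal for the constant metric. It is $W^{1,2}$ and satisfies $(1-\pi')\partial_t\pi'=(1-\pi')\partial_{\bar z}\pi'=0$. The first equation and its adjoint give $\partial_t\pi'=0$. On a disc, a $W^{1,2}$ orthogonal projection satisfying the second equation is almost everywhere the projection onto a holomorphic subbundle. This is the one-variable case of the local regularity theorem of \cite{UY}; see also \cite{Po}. So $\pi_j$ projects onto a proper nonzero subbundle $S_j$ of $E$.

We have $y=x_r-\sum_j(x_{j+1}-x_j)\pi_j$, and the sum in \eqref{eq:limit2} equals $\sum_j(x_{j+1}-x_j)|\dbar\pi_j|^2$. By \eqref{eq:degS}, inequality \eqref{eq:limit2} becomes
\[
\sum_j(x_{j+1}-x_j)\rank(S_j)\,(\slope S_j-\slope E)\ge0 .
\]
This contradicts stability.
\end{proof}

\begin{proposition}\label{prop:unique}
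Two moderate HE metrics on one bundle give isomorphic monopoles.
\end{proposition}

\begin{proof}
Write the metrics as $h$ and $he^s$. They have the same constant. By \eqref{eq:top} and Lemma \ref{lem:remove}(a), $\tr e^s$ is constant. Formula \eqref{eq:main} with $\Psi=\exp$ then gives $\dbar s=0$. So $e^{s/2}$ is a holomorphic isometry from $(E,he^s)$ to $(E,h)$.
\end{proof}

\section{Moduli}

\subsection{Semistable bundles and convergence}

\begin{lemma}\label{lem:line}
If there is a nonzero map of line bundles $N\to N'$, then $\deg N\le\deg N'$. If the degrees are equal, the map vanishes nowhere.
\end{lemma}

\begin{proof}
Suppose $\deg N\ge\deg N'$. By Proposition \ref{prop:exist}, $\Hom(N,N')$ has a moderate HE metric, with $\lambda\le0$. Let $\sigma$ be the map. By \eqref{eq:section} and Lemma \ref{lem:remove}(a), $|\sigma|$ is a nonzero constant. Then $\lambda=-L\log|\sigma|^2=0$.
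\end{proof}

A map $E\to E'$ is locally a holomorphic matrix in one variable, so its generic kernel and image extend to subbundles $S$ and $I$. Suppose that $E$ and $E'$ are semistable of the same slope. Lemma \ref{lem:line}, applied to $\det(E/S)\to\det I$, shows that $E/S\to I$ is an isomorphism of bundles of that slope, unless the map is zero. Hence the semistable bundles of a given slope, together with $0$, form an abelian category in which all maps have constant rank. Its simple objects are the stable bundles. The Jordan--H\"older theorem defines $\gr E$. By \eqref{eq:dominate}, the charge of $\gr E$ is at most that of $E$.

\begin{definition}\label{def:conv}
Let $E_\nu$ be bundles of bounded charge, and let $Z$ be a finite set containing the singular points of a bundle $E$. We say that $E_\nu\to E$ \emph{away from $Z$} if there are smooth isomorphisms $E\to E_\nu$ over open subsets of $Y\setminus Z$ with the following property. On each compact subset of $Y\setminus Z$ they are defined for large $\nu$, and the pulled back operators $\dbar_\nu$ converge to $\dbar$ in $C^\infty$. For monopoles we require unitary isomorphisms and convergence of $(\nabla_\nu,\phi_\nu)$.
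\end{definition}

In particular, the singular points of $E_\nu$ approach $Z$. We topologise a set of isomorphism classes by calling a subset closed if it contains the limits of its convergent sequences. The S-equivalence classes get the quotient topology.

Suppose that $E_\nu\to E$ away from $Z$. Fix disjoint boxes at the points of $Z$, and let $Y_0$ be the complement of their interiors. On the top and bottom discs of a box $U$, there are holomorphic frames $e^\pm_\nu$ of $E_\nu$ that converge to frames $e^\pm$ of $E$. Indeed, on a slightly larger disc $\dbar_\nu=\dbar+B_\nu$ with $B_\nu\to0$, and one solves for the frames by a Neumann series using the Cauchy transform. After transport along $\xi$, these frames converge smoothly on compact subsets of $U^\pm$.

\begin{lemma}\label{lem:degree}
If $E_\nu\to E$ away from $Z$, then $\deg E_\nu\to\deg E$.
\end{lemma}

\begin{proof}
We may take determinants and pass to subsequences. Let $(t_i,z_i)$ be the singular points of $E_\nu$ in a box $U$ at $p$, with weights $k_i$. We may assume that $k=\sum k_i$ does not depend on $\nu$. On the top disc, $\prod_i(z-z_i)^{-k_i}e^-_\nu=f_\nu e^+_\nu$ with $f_\nu^{\pm1}$ holomorphic. These functions converge on the boundary circle, and so on the disc. Thus $E$ has weight $k$ at $p$.

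The formula
\[
\log|e_\nu^-|^2=\sum_ik_i\,u^-(t-t_i,z-z_i)
\]
defines a moderate metric on $E_\nu|_U$, smooth outside the singular points. It has $|K|\le c\sum_iR_i^{-2}$, where $R_i$ is the distance to $(t_i,z_i)$. On compact subsets of $U\setminus\{p\}$ it converges to the moderate metric $\log|e^-|^2=ku^-$. Using fixed cutoffs, glue these metrics to a fixed metric away from $Z$. The resulting functions $K$ converge on $Y\setminus Z$ and are uniformly integrable, so their integrals converge.
\end{proof}

\begin{lemma}\label{lem:maps}
Let $E_\nu\to E$ and $E'_\nu\to E'$ away from $Z$, and let $f_\nu\colon E_\nu\to E_\nu'$ be nonzero maps. After multiplication by positive constants, a subsequence converges in $C^\infty_\loc(Y\setminus Z)$ to a nonzero map $E\to E'$.
\end{lemma}

\begin{proof}
Normalise so that $\max_{Y_0}|f_\nu|=1$, for fixed metrics on $E$ and $E'$. Each point of a punctured box is joined to the top or bottom by an orbit segment along which $R$ increases. Along this segment $f_\nu$ solves a linear ordinary differential equation with convergent coefficients. So $f_\nu$ is locally bounded on $Y\setminus Z$. The symbol of $\dbar$ is injective, and elliptic estimates give the convergence.
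\end{proof}

\subsection{A bound for the Higgs field}

\begin{proposition}\label{prop:compact}
Let $E_\nu\to E$ away from $Z$, where $E$ is any bundle. Let $Q_\nu$ be quotients of $E_\nu$ of rank $r$, with moderate HE metrics $h_\nu$ whose constants $\lambda_\nu$ are bounded. Then a subsequence of the monopoles $(Q_\nu,h_\nu)$ converges away from $Z$ to an HE-monopole.
\end{proposition}

\begin{proof}
Fix a metric on $E$ and transfer it to $E_\nu$. Let $h_0$ be the quotient metric on $Q_\nu$, and write $h_\nu=h_0e^s$; we mostly omit the index $\nu$. \emph{Locally} will mean on each compact subset of $Y\setminus Z$, uniformly for large $\nu$. By the dual of \eqref{eq:CW}, the Higgs field $\phi_0$ of $h_0$ is locally bounded and $K_0$ is locally bounded below.

Let $s_1\ge\dots\ge s_r$ be the eigenvalues of $s$, and put $u_j=s_1+\dots+s_j$. This function is locally Lipschitz, and $e^{u_j}$ is the squared operator norm of $\Lambda^jE_\nu\to(\Lambda^jQ_\nu,h_\nu)$. By \eqref{eq:top} for $\Lambda^jQ_\nu$, we have $Lu_j\ge-c$ locally. The numbers $M_j=\max_{Y_0}u_j$ may diverge, at different rates for different $j$. We show that $u_j-M_j$ is controlled, and that this suffices.

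\emph{Step 1: $u_j-M_j$ is locally bounded above.} Passing to exterior powers, we may take $j=1$. Let $U$ be the box at $p\in Z$, and let $(t_i,z_i)$ be the singular points of $E_\nu$ in $U$, of nonzero weight. Let $m$ bound the charges, and put $q(z)=\prod_i(z-z_i)^m$. This is a monic polynomial of degree at most $m^2$ whose roots tend to $0$.

Transport past one singular point increases the order of a pole by at most $m$. Hence each $q\,e^\pm_{\nu,a}$ extends to a holomorphic section of $E_\nu$ over the whole of $U$ minus the singular points. These sections are uniformly bounded on $\partial U$. On the side of the box, and on the disc where the frame was chosen, this follows from convergence. On the opposite disc it follows from the maximum modulus principle in the frame $e_\nu^\mp$.

Their images $\sigma$ in $Q_\nu$ therefore satisfy $|\sigma|^2_{h_\nu}\le ce^{M_1}$ on $\partial U$. By \eqref{eq:section} and Lemma \ref{lem:remove}(b), such a bound holds throughout $U$. Using $e^\pm_\nu$ on $\{\pm t\ge0\}$, we obtain
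\[
u_1-M_1\le c-\log|q|^2\qquad\text{locally in }U\setminus\{p\}.
\]
The right side is bounded in $L^2$, and $u_1-M_1\le0$ on $Y_0$. The local maximum estimate \cite[Theorem 8.17]{GT} proves the claim.

\emph{Step 2: $u_j-M_j$, $du_j$ and $K_0$ are locally bounded in $L^1$.} Take a connected, relatively compact open subset of $Y\setminus Z$ that contains $Y_0$. On it, for a suitable constant $c_1$, the function $f=c_1-(u_j-M_j)$ satisfies $f\ge1$ and $Lf\le c$. It equals $c_1$ at some point of $Y_0$. The weak Harnack inequality \cite[Theorem 8.18]{GT}, applied along chains of balls, bounds $f$ in $L^2$ on compact subsets. Testing $Lf\le c$ against $\chi^2/f$, for a cutoff $\chi$, bounds $\chi\,df/f$ in $L^2$. By Cauchy--Schwarz, $df$ is locally bounded in $L^1$.

Next, $\tr K_0=r\lambda_\nu+L(u_r-M_r)$ has bounded integral against any fixed cutoff. Since $K_0$ is locally bounded below, it is locally bounded in $L^1$.

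\emph{Step 3: $\phi_\nu$ is locally bounded in $L^1$.} Apply \eqref{eq:main} to the two induced metrics on $\End Q_\nu$, with $\Psi(x)=\sqrt{1+x^2}$. The logarithm of their ratio is $\ad s$, whose eigenvalues are the differences $s_a-s_b$. Since $|\Psi'|\le1$, Step 2 shows that $\tr\Psi(\ad s)$ is the sum of a constant and a function that is locally bounded in $L^1$. The first term on the right of \eqref{eq:main} is also locally bounded in $L^1$. The other terms are nonnegative, so integration against a cutoff bounds their sum locally in $L^1$.

Let $\mathbf e_{ab}$ denote the matrix units. For $a\ne b$, the entry of $\dbar(\ad s)$ from $\mathbf e_{bb}$ to $\mathbf e_{ab}$ is $(\dbar s)_{ab}$. Keeping only these entries, and writing $x_{ab}=s_a-s_b$, we find that
\begin{equation}\label{eq:off}
\sum_{a\ne b}\frac{\Theta(x_{ab})}{\sqrt{1+x_{ab}^2}}\,|(\dbar s)_{ab}|^2\quad\text{is locally bounded in }L^1 .
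\end{equation}

The endomorphism $\Phi=e^{s/2}(2i\phi_\nu)e^{-s/2}$ is $h_0$-self-adjoint, and $|\Phi|_{h_0}=2|\phi_\nu|_{h_\nu}$. So it is enough to estimate the entries $\Phi_{ba}$ with $x=x_{ab}\ge0$. Since $2i\phi_\nu=2i\phi_0+\beta_1$, formula \eqref{eq:beta} gives
\[
|\Phi_{ba}|\le2|\phi_0|+e^{-x/2}\,\Theta(x)\,|(\dbar_\xi s)_{ab}| .
\]
For $x\ge0$ we have
\[
e^{-x}\Theta(x)^2=\Theta(x)\,\frac{1-e^{-x}}x\le\frac{2\,\Theta(x)}{\sqrt{1+x^2}},
\]
so \eqref{eq:off} controls the entries with $a\ne b$.

For the diagonal entries, note that $\dbar_\xi s=\nabla_{0,\xi}s-[i\phi_0,s]$, and that the commutator has zero diagonal blocks. Choose the eigenbasis of $s$ so that the diagonal blocks of $\nabla_{0,\xi}s$ are diagonal. By first-order perturbation theory, the entries $(\dbar_\xi s)_{aa}$ are then the derivatives $\xi s_a$, up to order, almost everywhere. These are controlled by Step 2.

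\emph{Step 4: convergence.} Regard $\kappa$ also as a vector field. The Bianchi identity and \eqref{eq:HE} give
\[
-\nabla^*\nabla\phi=\nabla_\kappa\phi+(\dv\kappa)\phi-iC\dv\xi .
\]
So $f_\nu=(1+|\phi_\nu|^2)^{1/2}$ satisfies
\begin{equation}\label{eq:Bianchi}
(\Delta-\kappa+c)f_\nu\ge0,\qquad \tfrac12(\Delta-\kappa)f_\nu^2\ge|\nabla\phi_\nu|^2-cf_\nu^2
\end{equation}
outside the singular points, with one constant $c$ for all of $Y$ and all $\nu$. The first inequality and Step 3 bound $\phi_\nu$ locally in $L^\infty$. The second then bounds $\nabla\phi_\nu$ locally in $L^2$, and \eqref{eq:HE} does the same for the curvature.

In dimension three, an $L^2$ bound on the curvature gives Coulomb gauges with $W^{1,2}$ bounds, on balls of a uniform size \cite{Uh}. In these gauges \eqref{eq:HE} is a first-order elliptic system for $(A,\phi)$ with quadratic nonlinearity. Bootstrapping from $W^{1,2}\subset L^6$ bounds all derivatives in the interior. Patching the gauges as in \cite[\S4.4.2]{DK}, we obtain a subsequence that converges smoothly on compact subsets of $Y\setminus Z$ to a solution of \eqref{eq:HE}.

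\emph{Step 5: the singularities of the limit.} Let $d_y$ be the geodesic distance to $y$, and put $\psi_y=d_y^{-1}+d_y^{-1/2}$. Then
\[
(\Delta-\kappa+c)\psi_y=-\tfrac14d_y^{-5/2}+O(d_y^{-2})<0
\]
on a punctured ball whose radius does not depend on $y$. On a small fixed ball about $p\in Z$, let $\psi_\nu$ be the sum of the $\psi_y$, where $y$ runs over $p$ and the singular points of $Q_\nu$ in the ball. By \eqref{eq:Bianchi}, the ratio $f_\nu/\psi_\nu$ has no interior maximum away from these points. It is uniformly bounded on the boundary sphere. At a point of weight $\vec k$ it tends to $|\vec k|/2$, which is bounded by \eqref{eq:dominate}. Hence $f_\nu\le c\psi_\nu$. In the limit $|\phi|=O(1/d_p)$, and Proposition \ref{prop:Dirac} shows that the limit is an HE-monopole.
\end{proof}

\subsection{Continuity of the correspondence}

To identify the limit we follow all the exterior powers of a degenerating isomorphism, as in the classical theory of complete collineations.

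\begin{lemma}\label{lem:separated}
If one sequence $E_\nu$ converges away from $Z$ to two semistable bundles $E$ and $E'$, then $\gr E\cong\gr E'$.
\end{lemma}

\begin{proof}
The slopes of $E$ and $E'$ agree by Lemma \ref{lem:degree}. Through the two identifications, the identity of $E_\nu$ gives smooth isomorphisms $f_\nu\colon E\to E'$. By Lemma \ref{lem:maps}, after passing to a subsequence there are constants $c_{\nu,j}>0$ with
\[
c_{\nu,j}\Lambda^jf_\nu\longrightarrow\Gamma_j\ne0,\qquad0\le j\le n,
\]
where $\Gamma_j$ is a holomorphic section of $\Lambda^jE^*\otimes\Lambda^jE'$. Consider the following statement.

\smallskip\noindent
$(*_r)$ There are subbundles $S\subset E$ of corank $r$ and $I\subset E'$ of rank $r$, each zero or of the same slope as $E$, such that $\gr(E/S)\cong\gr I$ and $\Gamma_r$ is a nowhere vanishing section of $\det(E/S)^*\otimes\det I$.
\smallskip

Statement $(*_0)$ is trivial, and $(*_n)$ implies the lemma. We assume $(*_r)$ with $r<n$, and deduce it for some larger index.

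Fix a point, and let $\sigma_1\ge\dots\ge\sigma_n>0$ be the singular values of $f_\nu$ there. Along a subsequence the singular vectors converge. Since $\Gamma_r$ has rank one, $c_{\nu,r}\sigma_1\cdots\sigma_r$ has a nonzero limit, and $\sigma_{r+1}/\sigma_r\to0$ if $r>0$. The first $r$ limiting singular vectors span $S^\perp$ in $E$ and $I$ in $E'$. Put $b_\nu=c_{\nu,r+1}/c_{\nu,r}$. Then $b_\nu\sigma_a$ is bounded for $a>r$. Along a further subsequence, the limits of these numbers and the remaining singular vectors define a linear map $B\colon S\to E'/I$ at our point. For $1\le l\le n-r$,
\begin{equation}\label{eq:wedge}
c_{\nu,r}\,b_\nu^l\,\Lambda^{r+l}f_\nu\longrightarrow\Gamma_r\wedge\Lambda^lB .
\end{equation}
Indeed, after this scaling, each product of $r+l$ singular values that omits one of $\sigma_1,\dots,\sigma_r$ is $O(\sigma_{r+1}/\sigma_r)$.

For $l=1$ this says that $\Gamma_{r+1}=\Gamma_r\wedge B$. Wedge product with $\Gamma_r$ embeds $\Hom(S,E'/I)$ as a holomorphic subbundle of $\Lambda^{r+1}E^*\otimes\Lambda^{r+1}E'$. So $B$ does not depend on the subsequences, \eqref{eq:wedge} holds for the whole sequence at every point, and $B$ is a nonzero holomorphic map.

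The bundles $S$ and $E'/I$ are semistable of the same slope, so $B$ has constant rank $l\ge1$. For this $l$ the limit in \eqref{eq:wedge} vanishes nowhere, and $\Gamma_{r+l}$ is a nonzero constant multiple of it. The kernel of $B$, and the preimage in $E'$ of the image of $B$, therefore satisfy $(*_{r+l})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We use induction on the rank. It suffices to show that every subsequence has a further subsequence along which $\Mon(E_\nu)\to\Mon(E)$. So we may assume that one of two cases holds for all $\nu$.

Suppose first that the $E_\nu$ are stable. Their HE constants are bounded by Lemma \ref{lem:degree}. Proposition \ref{prop:compact}, with $Q_\nu=E_\nu$, gives a limiting monopole. Its bundle $E'$ is polystable, and $E_\nu\to E'$. Lemma \ref{lem:separated} gives $E'\cong\gr E$, so the limit is $\Mon(E)$ by Proposition \ref{prop:unique}.

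Suppose next that there are exact sequences $0\to S_\nu\to E_\nu\to Q_\nu\to0$ of bundles of equal slope, with $\rank Q_\nu=r$ and $0<r<n$. The line bundle $\det Q_\nu$ is a quotient of $\Lambda^rE_\nu$, and it has a moderate HE metric with bounded constant. By Proposition \ref{prop:compact} it converges along a subsequence to a line bundle $N$. By Lemma \ref{lem:degree}, $\deg N=r\slope E$. By Lemma \ref{lem:maps}, the rescaled quotient maps converge to a nonzero map $\Gamma\colon\Lambda^rE\to N$.

At each point $\Gamma$ is decomposable. So it factors through $\det(E/S)$, where $S$ is the subbundle of corank $r$ given generically by the kernel of $e\mapsto\iota_e\Gamma$. Semistability gives $\deg(E/S)\ge\deg N$. By Lemma \ref{lem:line}, equality holds and $\Gamma$ vanishes nowhere. Thus the Pl\"ucker coordinates of $S_\nu$ converge smoothly to those of $S$ on all of $Y\setminus Z$. Hence $S_\nu\to S$ and $Q_\nu\to E/S$ away from $Z$. All these bundles are semistable, and their charges are bounded by \eqref{eq:dominate}. By induction,
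\[
\Mon(E_\nu)=\Mon(S_\nu)\oplus\Mon(Q_\nu)\longrightarrow\Mon(S)\oplus\Mon(E/S)=\Mon(E).
\]

This proves the first assertion. It follows that $\Mon$ is a continuous map from semistable bundles of charge at most $m$ to monopoles of charge at most $m$. By Theorem \ref{thm:A}, its fibres are the S-equivalence classes and $\HH$ is a right inverse. The map $\HH$ is continuous by definition. So the two maps induce mutually inverse homeomorphisms.
\end{proof}

\begin{remark}\label{rem:fixed}
The last paragraph applies to any class of semistable bundles of bounded charge that is closed under $\gr$. One may fix $Z=\{p_1,\dots,p_N\}$ and take the stable bundles of weights exactly $\vec k_j$. One may also take the semistable bundles whose weights are dominated by the $\vec k_j$. Their scattering matrices lie in the closures of the corresponding Schubert cells of the affine Grassmannian, and the monopoles of smaller weight are the bubbled ones.
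\end{remark}

\section{HE-monopoles on products and flat circle bundles}

Let $Y\to\Sigma$ be a flat circle bundle over a compact Riemann surface, with fibres of length $T$, connection form $\eta$, and metric $\eta^2+g_\Sigma$. Its Euler class vanishes. By the Hodge theorem we can choose a trivialisation $Y=(\R/T\Z)\times\Sigma$ in which
\[
\eta=dt+\vartheta,\qquad\vartheta\text{ a harmonic one-form on }\Sigma .
\]
The product is the case $\vartheta=0$. Let the singular points be $p_j=(t_j,z_j)$, with $0<t_j<T$ and with distinct $z_j$.

A bundle $E$ restricts to a holomorphic bundle $\EE$ on $\{0\}\times\Sigma$. Transport around the fibres gives a meromorphic automorphism $\rho$ of $\EE$, with elementary divisors $(z-z_j)^{k_{ja}}$ at $z_j$. Conversely, $E$ is recovered by gluing pullbacks of $\EE$ by means of $\rho$, as in \cite[\S4]{CH}. Subbundles of $E$ correspond to $\rho$-invariant subbundles of $\EE$.

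\begin{proposition}\label{prop:flat}
For any holonomy, $\deg E=T\,c_1(\EE)-\sum_{j,a}k_{ja}t_j$.
\end{proposition}

\begin{proof}
We may assume that the rank is one. Then $\rho$ is a meromorphic function and $\sum_jk_j=0$. Since $\xi$ is Killing, $L=\Delta$ and $d\mu$ is the Riemannian measure. Let $h$ be a model metric. Transport a smooth metric $h'$ on $\EE$ along the fibres, over a neighbourhood of $[0,T]\times\Sigma$ in $\R\times\Sigma$, and put $u=\log(h/h')$.

Along the half-line $\ell_j=\{t>t_j,\ z=z_j\}$, the function $u$ is $k_j\log|z-z_j|^2$ plus a smooth function. Near $p_j$ it is $k_j(u^-+v)$ plus a smooth function, so by scaling $\Delta u$ has no part supported at $p_j$. As distributions,
\[
\Delta u=K(h')-K(h)+4\pi\sum_jk_j\delta_{\ell_j}.
\]
Integrate over $[0,T]\times\Sigma$. For $t$ near $0$ we have $u(t+T,z)-u(t,z)=\log|\rho(z)|^2$. The net boundary flux is therefore
\[
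\int_\Sigma\langle d\log|\rho|^2,dt\rangle=-\int_\Sigma\langle d\log|\rho|^2,\vartheta\rangle=0,
\]
because $\vartheta$ is coclosed. Hence $0=Tc_1(\EE)-\deg E+\sum_jk_j(T-t_j)$.
\end{proof}

The right side is $T$ times the $\vec t$-degree of \cite{CH}, so stability of $E$ is their $\vec t$-stability of $(\EE,\rho)$. For infinite holonomy, Charbonneau and Hurtubise suggested defining a degree by averaging over large domains in the universal cover. The proposition shows that it is enough to measure the heights $t_j$ from a harmonic section.

Say that pairs converge if, after smooth isomorphisms, the holomorphic structures converge smoothly on $\Sigma$ and the automorphisms converge locally uniformly away from the $z_j$. This is equivalent to convergence of the bundles away from $\{p_1,\dots,p_N\}$. In one direction one solves the transport equation. In the other, the gluing maps converge, and a partition of unity gives the required isomorphisms. Theorems \ref{thm:A} and \ref{thm:B} and Remark \ref{rem:fixed} now give the following.

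\begin{corollary}
On any flat circle bundle over $\Sigma$, and in particular on $S^1\times\Sigma$, scattering is a homeomorphism from the space of irreducible HE-monopoles of weights $\vec k_j$ at the $p_j$ onto the space of $\vec t$-stable pairs of those weights. It extends to a homeomorphism from the space of all HE-monopoles whose weights are dominated by the $\vec k_j$ onto the space of S-equivalence classes of $\vec t$-semistable pairs with such weights.
\end{corollary}

For an example of bubbling, take the trivial bundle of rank two on $\mathbb P^1$ and
\[
\rho_\eps=\begin{pmatrix}1&\eps/z\\0&1\end{pmatrix}\begin{pmatrix}1&0\\\eps/(z-1)&1\end{pmatrix},\qquad0<|\eps|<1 .
\]
The weight is $(1,-1)$ at $z=0$ and at $z=1$. The discriminant
\[
(\tr\rho_\eps)^2-4=\frac{\eps^2(4z^2-4z+\eps^2)}{z^2(z-1)^2}
\]
is not a square. So there is no invariant line bundle, and the pair is stable. As $\eps\to0$, the corresponding irreducible monopoles on $S^1\times\mathbb P^1$ converge to the trivial monopole away from the two singular points, and both singularities disappear.

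\end{document}
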